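# A short proof of Santacesaria's stability estimates at negative energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santacesaria proved three stability estimates for recovering a planar Schrödinger potential from its Dirichlet-to-Neumann map at large negative energy. His proof uses the $\bar\partial$-method of inverse scattering. We derive all three from one inequality, using only Green's formula, elementary Fourier analysis and the contraction principle. The idea is to measure the remainder of an exponential solution by the sum of the moduli of its Fourier coefficients. The proof allows complex potentials. A separate section shows that the same idea also removes the largeness assumption on the energy.

## 1. Introduction

Let $D\subset\mathbb R^2$ be a bounded domain with $C^2$ boundary and diameter $l$. Let $m>2$ be an integer, and write $\|v\|_{n,1}=\max_{|J|\le n}\|\partial^Jv\|_{L^1(\mathbb R^2)}$. We consider an energy $E\in\mathbb R$ and two potentials satisfying:

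**(H)** For $j=1,2$, we have $v_j\in W^{m,1}(\mathbb R^2)$, $\operatorname{supp}v_j\subset D$ and $\|v_j\|_{m,1}\le N$, and $E$ is not a Dirichlet eigenvalue of $-\Delta+v_j$ in $D$.

Let $\Phi_j$ be the Dirichlet-to-Neumann map of the equation $(-\Delta+v_j)u=Eu$ in $D$. Put

$$
w=v_2-v_1,\qquad k=|E|^{1/2},\qquad
\delta=\|\Phi_2-\Phi_1\|_{H^{1/2}(\partial D)\to H^{-1/2}(\partial D)},\qquad
L=\log(3+\delta^{-1}).
$$

**Theorem S** (Santacesaria [10, Theorem 1.1]). *Assume (H), with $v_1,v_2$ real and $E<0$. Assume that $|E|$ exceeds a threshold $E_1(\|v_j\|_{m,1},D)$ for $j=1,2$. Then*

$$
\|w\|_\infty\le c_1L^{-(m-2)}. \tag{1}
$$

*For $0<\kappa<1/(l+2)$,*

$$
\|w\|_\infty\le c_2\Big[(k+\kappa L)^{-(m-2)}+\delta(3+\delta^{-1})^{\kappa(l+2)}e^{(l+3)k}\Big]. \tag{2}
$$

*If $k>L$ and $k>1$, then*

$$
\|w\|_\infty\le c_3\Big[(kL)^{-(m-2)}+\delta e^{(l+3)|E|}\Big]. \tag{3}
$$

*The constants depend on $D,N,m$, and $c_1$ also depends on $E$.*

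### Previous work

Logarithmic stability was first proved by Alessandrini [1], in dimension at least three. Mandache [7] showed that a logarithmic modulus is unavoidable.

For general planar potentials, Bukhgeim [3] proved uniqueness, and Novikov and Santacesaria [8] proved logarithmic stability with an exponent below one. Blåsten, Imanuvilov and Yamamoto [2] obtained the exponent $s/2$ in $L^2$ for $H^s$ potentials, $s\in(0,1]\setminus\{1/2\}$. Santacesaria obtained exponents that grow with the smoothness in three settings: conductivity-type potentials at zero energy [9], large negative energy [10], and large positive energy [11].

The proof in [10] is the only proof of Theorem S that I know. It passes from $\Phi_j$ to a generalised scattering amplitude, using Novikov's estimates for the Faddeev eigenfunctions. It then proves stability for $\bar\partial$-equations in the spectral parameter, both for the eigenfunctions and for their derivatives, using an $L^p$ estimate for generalised analytic functions. Finally it applies a reconstruction formula. A remark in [10] reduces (1) alone to [9], which uses the same machinery.

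### What is new

The main contribution is the proof of the following theorem, which uses none of those tools. From now on the potentials may be complex.

**Theorem 1.** *Assume (H), $E<0$, and*

$$
k\ge 2lB\,\|v_j\|_{3,1}\qquad(j=1,2), \tag{4}
$$

*where $B=B(l)$ is the explicit constant defined in Section 2. Then there is $C=C(D,N,m)$ such that*

$$
\|w\|_\infty\le C\big(\rho^{-(m-2)}+\delta\,e^{(l+1)k+\rho}\big)\qquad\text{for every }\rho>0. \tag{5}
$$

*Consequently (1), (2) and (3) hold.*

This contains Theorem S, with the explicit threshold $E_1=(2lB\|v\|_{m,1})^2$. Section 2 is the entire proof.

The threshold in [10] is not explicit. The following supplement shows that its value is immaterial. It is proved in Section 3 and is not needed for Theorem 1. I have not seen it in the literature.

**Theorem 2.** *Condition (4) can be omitted from Theorem 1. Moreover, (1) holds under (H) at every $E\in\mathbb R$.*

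### The idea and its sources

We insert exponential solutions, as in Sylvester and Uhlmann [12, 13], into Alessandrini's identity. This gives $\widehat w(\xi)$ up to a remainder. In dimension three, a free parameter in the phases sends the remainder to zero. In the plane there is no such parameter.

However, the remainder need not tend to zero. It is enough to bound it by $\frac12\sup|\widehat w|$, uniformly in $\xi$. We get this bound by carrying out Hähner's shifted-lattice construction [4] in $\ell^1$ instead of $\ell^2$.

Absorbing a remainder is a familiar device. It is used by Isaev and Novikov [5], and by Liimatainen, Salo and Trad [6], who absorb a supremum over finitely many Fourier modes. Those arguments rely on $L^2$ bounds, and their large parameter must grow with the range of frequencies. The $\ell^1$ bound handles all frequencies at one fixed energy.

## 2. Proof of Theorem 1

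In this section, $C$ denotes constants depending only on $D,N,m$.

### Three standard facts

**Fourier decay.** Write $\widehat g(\xi)=\int g(x)e^{-i\xi\cdot x}dx$. Since $1+|\xi|\le3\max(1,|\xi_1|,|\xi_2|)$, integration by parts gives

$$
|\widehat g(\xi)|\le 3^n\|g\|_{n,1}(1+|\xi|)^{-n}. \tag{6}
$$

In particular, $\|v_j\|_\infty\le C$ by Fourier inversion.

**Alessandrini's identity** [1]. Let $u_j\in H^1(D)$ solve $(-\Delta+v_j)u_j=Eu_j$. With the bilinear boundary pairing, Green's formula reads

$$
\langle\Phi_ju_j,g\rangle=\int_D\big(\nabla u_j\cdot\nabla g+(v_j-E)u_jg\big),\qquad g\in H^1(D).
$$

It shows that $\Phi_j$ is symmetric. Subtraction then gives $\int_Dwu_1u_2=\langle(\Phi_2-\Phi_1)u_2,u_1\rangle$. By the trace theorem,

$$
\Big|\int_Dwu_1u_2\Big|\le C\delta\,\|u_1\|_{H^1(D)}\|u_2\|_{H^1(D)}. \tag{7}
$$

**Fourier series.** Put the origin in $D$, so that $\overline D\subset\{|x|<l\}\subset Q:=(-l,l)^2$. Let

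$$
\Gamma=\frac\pi l\Big(\big(\mathbb Z+\tfrac12\big)\times\mathbb Z\Big),\qquad
B=\frac{27}{4l^2}\,\sup_{\theta\in\mathbb R^2}\sum_{\eta\in\Gamma}(1+|\eta-\theta|)^{-3}<\infty.
$$

The functions $e^{i\eta\cdot x}$, $\eta\in\Gamma$, form an orthogonal basis of $L^2(Q)$. Let $\mathcal A$ be the Banach space of series $f=\sum_{\eta\in\Gamma}f_\eta e^{i\eta\cdot x}$ on $Q$ with $\|f\|_{\mathcal A}=\sum|f_\eta|<\infty$.

If $g\in W^{3,1}(\mathbb R^2)$ is supported in $Q$ and $f\in\mathcal A$, then

$$
g_\eta=\frac{\widehat g(\eta)}{4l^2},\qquad
(gf)_\eta=\frac1{4l^2}\sum_{\theta\in\Gamma}\widehat g(\eta-\theta)f_\theta. \tag{8}
$$

Hence, by (6),

$$
\|g\|_{\mathcal A}\le B\|g\|_{3,1},\qquad
\|gf\|_{\mathcal A}\le B\|g\|_{3,1}\|f\|_{\mathcal A}. \tag{9}
$$

The majorant in (6) is radial. So (9) holds with the same constant $B\|g\|_{3,1}$ when $Q$, $\Gamma$ and $\mathcal A$ are defined using rotated axes.

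### Step 1. Exponential solutions

**Lemma.** *Let $\xi\in\mathbb R^2$, and choose the axes so that $\xi=(0,s)$ with $s=|\xi|$. There are solutions $u_j\in H^1(D)$ of $(-\Delta+v_j)u_j=Eu_j$ such that*

$$
u_1u_2=e^{-i\xi\cdot x}(1+r_1)(1+r_2),\qquad
\|r_j\|_{\mathcal A}\le\tfrac15,\qquad
\|u_1\|_{H^1}\|u_2\|_{H^1}\le Ce^{(l+1)(k+|\xi|)}.
$$

*Proof.* Put

$$
t=\sqrt{k^2+s^2/4},\qquad \zeta_1=(t,-is/2),\qquad \zeta_2=(-t,-is/2).
$$

Then $\zeta_j\cdot\zeta_j=-E$ and $\zeta_1+\zeta_2=-i\xi$. Drop the index $j$. The function $u=e^{\zeta\cdot x}(1+r)$ is a solution provided that

$$
(\Delta+2\zeta\cdot\nabla)r=v(1+r). \tag{10}
$$

The operator on the left multiplies $e^{i\eta\cdot x}$ by

$$
p(\eta)=-|\eta|^2+s\eta_2\pm2it\eta_1.
$$

On $\Gamma$ we have $|\eta_1|\ge\pi/(2l)$, so $|p(\eta)|\ge2t|\eta_1|\ge\pi k/l$. Therefore the operator $G$ defined by $(Gf)_\eta=f_\eta/p(\eta)$ has norm at most $l/(\pi k)$ on $\mathcal A$.

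By (4), (9) and $2\pi>6$,

$$
\|Gv\|_{\mathcal A}\le\tfrac16,\qquad \|G(vr)\|_{\mathcal A}\le\tfrac16\|r\|_{\mathcal A}.
$$

The contraction principle gives $r\in\mathcal A$ with $r=G(v(1+r))$ and $\|r\|_{\mathcal A}\le\frac15$.

It remains to bound derivatives. From $|\eta|^2\le|p(\eta)|+2|\zeta||\eta|$ and $|\zeta|^2\le2t^2$ we get $|\eta|^2\le2|p(\eta)|+8t^2$. Thus

$$
\sum_\eta|\eta|^2|r_\eta|\le2\|v(1+r)\|_{\mathcal A}+8t^2\|r\|_{\mathcal A}\le C(1+t)^2.
$$

So the series for $r$ can be differentiated twice term by term, and (10) holds. It also follows that

$$
\|u\|_{H^1(D)}\le C(1+t)^2\sup_De^{\pm tx_1}.
$$

The product of the two suprema is at most $e^{lt}$. Hence $\|u_1\|_{H^1}\|u_2\|_{H^1}\le Ce^{(l+1)t}$, and $t\le k+|\xi|$. ∎

### Step 2. Absorption

Let $S=\sup_{\mathbb R^2}|\widehat w|$, which is finite. Fix $\xi$ and take the solutions of the lemma. Multiplying out the two series gives

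$$
(1+r_1)(1+r_2)=1+\sum_nb_ne^{i\theta_n\cdot x},\qquad \theta_n\in\mathbb R^2,\qquad
\sum_n|b_n|\le\tfrac15+\tfrac15+\tfrac1{25}<\tfrac12.
$$

Therefore

$$
\int_Dwu_1u_2=\widehat w(\xi)+\sum_nb_n\,\widehat w(\xi-\theta_n),
$$

and (7) yields

$$
|\widehat w(\xi)|\le C\delta\,e^{(l+1)(k+|\xi|)}+\tfrac12S\qquad\text{for every }\xi\in\mathbb R^2. \tag{11}
$$

Let $R>0$. Use (11) for $|\xi|\le R$. For $|\xi|>R$, use the bound $|\widehat w(\xi)|\le C|\xi|^{-m}$ from (6). Taking the supremum and subtracting $\frac12S$, we obtain

$$
S\le C\big(\delta\,e^{(l+1)(k+R)}+R^{-m}\big).
$$

By Fourier inversion,

$$
\|w\|_\infty\le\pi R^2S+\int_{|\xi|>R}|\widehat w|
\le C\big(\delta R^2e^{(l+1)(k+R)}+R^{2-m}\big).
$$

Since $R^2\le2e^R$, the choice $R=\rho/(l+2)$ proves (5).

### Step 3. Three choices of $\rho$

If $\delta=0$, letting $\rho\to\infty$ gives $w=0$. Assume $\delta>0$.

*Estimate (1).* If $\delta\le1$, take $\rho=L/2$ and note that

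$$
\delta e^{L/2}=(1+3\delta)e^{-L/2}\le CL^{-(m-2)}.
$$

If $\delta>1$, then $L<\log4$, and the bound $\|w\|_\infty\le C$ suffices. This proves (1) with $c_1=Ce^{(l+1)k}$.

*Estimate (2).* Take $\rho=k+\kappa L$. The second term in (5) becomes $\delta(3+\delta^{-1})^{\kappa}e^{(l+2)k}$, which is smaller than the second term in (2). This works for every $\kappa>0$.

*Estimate (3).* Take $\rho=kL$. Since $L<k$ and $k>1$, we have $(l+1)k+\rho\le(l+2)|E|$.

This completes the proof of Theorem 1, and hence of Theorem S. ∎

## 3. Supplement: removing the threshold

Fix $K>0$. We prove (5) under (H) for all $E\in[-K,K]$, with constants now allowed to depend on $K$.

This implies Theorem 2. Indeed, Step 3 then gives (1) at every real energy. For $E<0$, take $K=(2lBN)^2$ and use Theorem 1 when $E<-K$. This gives (5), and hence (2) and (3), with constants depending only on $D,N,m$.

Only Step 1 changes. We use Bukhgeim's quadratic phases [3] and again estimate the remainders in $\mathcal A$. The axes now stay fixed.

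**Notation.** Choose $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ on $D$. Put $q_j=v_j-E\chi$. Then $\|q_j\|_{3,1}\le C$, and the equations in $D$ read $\Delta u_j=q_ju_j$.

For $\tau\ge2$, $\xi\in\mathbb R^2$ and $z=x_1+ix_2$, define

$$
h=x_1^2-x_2^2,\qquad
F=\tfrac12\big(\tau z^2-(\xi_1-i\xi_2)z\big),\qquad
\varphi=F+\overline F=\tau h-\xi\cdot x,\qquad
a=\chi e^{i\varphi}.
$$

Let $\partial_\pm=\partial_1\pm i\partial_2$. Then $\Delta=\partial_-\partial_+$ and $\partial_+F=\partial_-\overline F=0$.

Let $P_\pm$ divide the coefficient $f_\eta$ by $i\eta_1\mp\eta_2$, a number of modulus $|\eta|\ge\pi/(2l)$. Then $P_\pm$ is bounded from $\mathcal A$ to $\mathcal A$ and from $\mathcal A$ to $C^1(\overline Q)$, and $\partial_\pm P_\pm f=f$.

**Claim.** *The operator $Tf=P_+\big(\overline a\,P_-(af)\big)$ has norm at most $C\tau^{-1}\log\tau$ on $\mathcal A$, with $C$ independent of $\tau$ and $\xi$. The same holds with $P_+$ and $P_-$ exchanged.*

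*Proof.* Write $|f|_p$ for the $\ell^p(\Gamma)$ norm of the coefficients of $f$. Multiplication by $a$, and likewise by $\overline a$, satisfies

$$
|af|_2\le|f|_2,\qquad |af|_1\le C\tau^3|f|_1,\qquad |af|_\infty\le C\tau^{-1}|f|_1. \tag{12}
$$

- The first bound follows from Parseval's identity, since $|a|\le1$.
- The second follows like (9), since $\|\chi e^{i\tau h}\|_{3,1}\le C\tau^3$. The factor $e^{-i\xi\cdot x}$ only translates the Fourier transform, and the definition of $B$ allows all translates.
- For the third, Fresnel's formula says that the tempered distribution $e^{i\tau h}$ has Fourier transform $(\pi/\tau)e^{-ih/(4\tau)}$. Convolving with $\widehat\chi\in L^1$ gives $\sup|\widehat a|\le C/\tau$. Now apply (8).

Next, split the frequencies at $|\eta|=\tau^7$. The sum of $|\eta|^{-2}$ over $\eta\in\Gamma$ with $|\eta|\le\tau^7$ is at most $C\log\tau$. Hence, using Cauchy–Schwarz for the second inequality,

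$$
|P_\pm f|_2\le C\sqrt{\log\tau}\,|f|_\infty+\tau^{-7}|f|_2,\qquad
|P_\pm f|_1\le C\sqrt{\log\tau}\,|f|_2+\tau^{-7}|f|_1. \tag{13}
$$

Let $|f|_1\le1$ and $g=\overline a\,P_-(af)$. By (12), the boundedness of $P_-$ on $\mathcal A$, and the first inequality in (13),

$$
|g|_1\le C\tau^6,\qquad |g|_2\le C\tau^{-1}\sqrt{\log\tau}.
$$

The second inequality in (13) now gives $|P_+g|_1\le C\tau^{-1}\log\tau$. The argument is symmetric in $P_+$ and $P_-$. ∎

**The solutions.** Fix $\tau=\tau(D,N,K)$ so large that the bound in the claim, multiplied by $B\|q_j\|_{3,1}$, is at most $\frac16$. This $\tau$ does not depend on $\xi$, and constants may now depend on it.

As in Step 1, there is $r_1\in\mathcal A$ with

$$
r_1=T\big(q_1(1+r_1)\big),\qquad \|r_1\|_{\mathcal A}\le\tfrac15.
$$

By (12) and the mapping properties of $P_\pm$, we have $\|r_1\|_{C^1(\overline Q)}\le C$ uniformly in $\xi$. In $D$, where $\chi=1$,

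$$
e^{i\varphi}\partial_+r_1=P_-\big(aq_1(1+r_1)\big).
$$

Therefore $u_1=e^{iF}(1+r_1)$ satisfies, in the sense of distributions in $D$,

$$
\Delta u_1=\partial_-\big(e^{iF}\partial_+r_1\big)
=e^{-i\overline F}\,\partial_-\big(e^{i\varphi}\partial_+r_1\big)=q_1u_1.
$$

Exchanging $\partial_+$ with $\partial_-$ and $F$ with $\overline F$ gives a solution $u_2=e^{i\overline F}(1+r_2)$ of $\Delta u_2=q_2u_2$, with the same bounds on $r_2$.

On $D$ we have $|F|\le C+l|\xi|/2$ and $|\nabla F|\le C(1+|\xi|)$. Thus

$$
\|u_1\|_{H^1}\|u_2\|_{H^1}\le C(1+|\xi|)^2e^{l|\xi|}\le Ce^{(l+1)|\xi|}.
$$

**Conclusion.** Put $W=we^{i\tau h}$. This function does not depend on $\xi$. It satisfies $\|W\|_{m,1}\le C$ and

$$
wu_1u_2=We^{-i\xi\cdot x}(1+r_1)(1+r_2).
$$

So (11) holds with $\widehat W$ in place of $\widehat w$ and $S=\sup|\widehat W|$. The rest of Step 2 bounds $\|W\|_\infty$ by the right side of (5). Since $|W|=|w|$, this proves (5), and with it Theorem 2. ∎
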